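\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Tr{\mathrm{Tr}\,}
\def\e{\mathrm{e}}

\title{A simple proof of the Moshchevitin--Murphy--Shkredov bound concerning Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We give an elementary proof that every sufficiently large integer $q$ is the denominator of a reduced fraction with partial quotients $O(\log q/\log\log q)$. For primes and for several classes of composite $q$ this is a theorem of Moshchevitin, Murphy and Shkredov. Our argument needs no growth theorem in $\SL_2$, no sum--product estimate and no Weil bound.
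}

\section{Introduction}

For coprime integers $0<a<q$ consider the regular continued fraction
\begin{equation}\label{f:cf}
\frac aq=[0;c_1,\dots,c_s]=\cfrac{1}{c_1+\cfrac{1}{c_2+\cdots+\cfrac{1}{c_s}}}\,,\qquad c_s\ge2\,.
\end{equation}
Motivated by numerical integration, Zaremba \cite{Zaremba} conjectured that for each $q$ the numerator can be chosen so that all $c_j$ are bounded by an absolute constant. Bourgain and Kontorovich \cite{BK} proved this for a set of $q$ of density one. For an individual $q$ the classical bound is $O(\log q)$, see Korobov \cite{Korobov} for primes and \cite{Ruk} for composite numbers.

Moshchevitin, Murphy and Shkredov \cite{MMS} obtained $O(\log q/\log\log q)$ for large $q$ of three kinds: numbers with only large prime factors, square--free numbers and high powers of primes. Their proof runs the Bourgain--Gamburd machine \cite{BG}. It uses Helfgott's growth theorem \cite{H} for primes, its extension \cite{BGS} for square--free $q$, and a further growth argument for other $q$. In 2026 Shkredov \cite{Sh} proved Zaremba's conjecture for the same denominators, and Zhang \cite{Zhang} for all denominators. The first of these papers starts from the main lemma of \cite{MMS}, and the second develops a growth theory in $\SL_2(\Z/q\Z)$ for general $q$.

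We prove the theorem of \cite{MMS} without growth in groups, and with no condition on the factorization of $q$.

\begin{theorem}\label{t:main}
For every sufficiently large integer $q$ there is $a$, $0<a<q$, $(a,q)=1$, such that all partial quotients in \eqref{f:cf} are $O(\log q/\log\log q)$.
\end{theorem}

In view of \cite{Sh}, \cite{Zhang}, only the proof is new. As in \cite{MMS}, we control the beginning of the expansion through $a$ and its end through $a^{-1}$ modulo $q$. As in \cite{Sh}, a middle range is treated separately; for us a count of Korobov's type is enough there. The problem then is to bound the norm of an averaging operator. We show that a power of such an operator has small trace, so it has few large eigenvalues. On the other hand, conjugation by diagonal matrices turns one large eigenvalue into a great many. This amplification, Lemma \ref{l:amp}, replaces the growth theorems and appears to be new.

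The other ideas have known sources. Traces of similar operators were used to estimate bilinear forms with Kloosterman sums by Shkredov \cite{Sh_hyp} and Pascadi \cite{P}, see also \cite{BP}. In \cite{P} there is a different amplification, by normal subgroups. The lifting of short words to $\SL_2(\Z)$ is due to Margulis \cite{Margulis}, and the count of trivial words is a variant of Kesten's \cite{Kesten}. For composite $q$ we use the multiplicity argument of Sarnak and Xue \cite{SX}, iterated along a chain of quotients as in Varj\'u's paper \cite{Varju}. Estimates like our Lemma \ref{l:inverse}, with stronger savings, are derived from growth theorems in \cite{MMS}, \cite{Zhang} and \cite{KL}.

In Section \ref{sec:prime} we prove Theorem \ref{t:main} for primes and reduce it, for any $q$, to one inequality. Section \ref{sec:general} establishes this inequality in general. Only textbook facts are quoted. These are the basic properties of convergents \cite{Khinchin}, basic representation theory of finite groups with the character table of $\GL_2(\F_p)$ \cite{FH}, Chebyshev's lower bound for the number of primes, and the estimates $\tau(d)=d^{o(1)}$, $\varphi(q)\gg q/\log\log q$ \cite{HW}.

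\bigskip

We write $[n]=\{1,\dots,n\}$ and $\e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|_\Z$ is the distance from $\theta$ to $\Z$. The number of divisors of $d$ is $\tau(d)$, and $\Omega(d)$ counts its prime factors with multiplicity. Implied constants are absolute, and logarithms are binary.

\section{The prime case}\label{sec:prime}

Throughout the paper $q$ is a sufficiently large integer and
\[
k=\lfloor(\log q)^{1/100}\rfloor\,,\qquad H=\lceil q^{1/k}\rceil\,,\qquad R=q^{1/k^4}\,.
\]
For $c\le98$ we have $q^{1/k^c}\ge2^{k^2}$, which exceeds any fixed power of $k^k$ and of $\log q$. This will be used without comment.

The first lemma provides many intervals of numerators whose expansions begin well.

\begin{lemma}\label{l:cf}
Let $M\ge100$ and $N\ge4M$ be integers, and let $t=\sqrt q/N$. There is a set $A\subseteq\Z/q\Z$ with $|A|\ge q^{1-3/M}$ such that
\begin{equation}\label{f:good}
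x\,\|xz/q\|_\Z\ge\frac1{2M}\qquad\mbox{for all } z\in A+[N] \mbox{ and all integers } 1\le x\le t\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $n=\lceil\log q\rceil+1$. Let $\mathcal F$ be the set of irrational $\alpha\in(0,1)$ with $c_1,\dots,c_n\le M$, and let $p_j/q_j$ denote the convergents of $\alpha$. The numbers with given $c_1,\dots,c_j$ are $(p_j+yp_{j-1})/(q_j+yq_{j-1})$, $0<y<1$. The condition $c_{j+1}>M$ means that $y\le y_0:=1/(M+1)$, and it has relative measure $y_0(q_j+q_{j-1})/(q_j+y_0q_{j-1})\le2y_0$. So $\mathcal F$ has measure at least $(1-2y_0)^n\ge q^{-3/M}$, and $A=\{\lfloor q\alpha\rfloor:\alpha\in\mathcal F\}$ has the required size.

Let $\alpha\in\mathcal F$ and $x\le t$. Since $q_n\ge2^{(n-1)/2}>t$, we have $q_j\le x<q_{j+1}$ for some $j<n$. By the best approximation property,
\[
x\|x\alpha\|_\Z\ge q_j|q_j\alpha-p_j|\ge\frac{q_j}{q_j+q_{j+1}}\ge\frac1{M+2}\,.
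\]
If $z=\lfloor q\alpha\rfloor+i$, $i\in[N]$, then replacing $\alpha$ by $z/q$ changes the left--hand side by at most $t^2N/q=1/N\le1/(4M)$. This gives \eqref{f:good}.
\end{proof}

The main work is to show that $A+[N]$ contains many pairs of mutually inverse residues.

\begin{lemma}\label{l:inverse}
Let $N=H^{27}$. For $A,B\subseteq\Z/q\Z$ put
\[
S(A,B)=N^{-2}\,|\{(a,b,i,j)\in A\times B\times[N]^2~:~(a+i)(b+j)\equiv1 \pmod q\}|\,.
\]
Then
\[
\left|S(A,B)-\frac{\varphi(q)|A||B|}{q^2}\right|\le\frac{2q}{\log q}\,.
\]
\end{lemma}

We restate this in terms of operators. Let $G_d=\SL_2(\Z/d\Z)$ and
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \Phi_N(\zeta)=\frac1N\sum_{j=1}^N\zeta^j\,.
\]
All representations are unitary and finite--dimensional. Given a representation $\pi$ of $G_d$ and positive integers $N,\ell$, put
\[
P_N=\Phi_N(\pi(u))\,,\qquad Q_{N,\ell}=\Phi_N(\pi(v^\ell))\,,\qquad W_{N,\ell}=P_NQ_{N,\ell}Q_{N,\ell}^*P_N^*\,.
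\]
The operator $W_{N,\ell}$ is positive semidefinite. Let $E_0$ be the orthogonal projection onto the vectors fixed by $\pi(u)$. We have
\begin{equation}\label{f:Phi}
|\Phi_N(\e(\theta))|\le\frac1{2N\|\theta\|_\Z}\,,\qquad\mbox{and}\qquad|\Phi_N(\e(\theta))|\ge\frac12\quad\mbox{if }\ N\|\theta\|_\Z\le\frac1{20}\,.
\end{equation}
In particular,
\begin{equation}\label{f:small}
\|P_N-E_0\|\le d/N\,.
\end{equation}

Lemma \ref{l:inverse} follows once we know that in every representation of $G_q$
\begin{equation}\label{f:goal}
\|(P_N-E_0)Q_{N,1}\|\le\frac1{\log q}\,,\qquad N=H^{27}\,.
\end{equation}
Indeed, take the permutation representation on the projective line, that is, on the columns $(x:y)$ with $(x,y,q)=1$, up to multiplication by units. Let $f_A$ and $f'_B$ be the characteristic functions of $\{(a:1):a\in A\}$ and $\{(1:b):b\in B\}$. The points $u^i(a:1)=(a+i:1)$ and $v^j(1:b)=(1:b+j)$ coincide exactly when $(a+i)(b+j)\equiv1$. Hence $S(A,B)=\langle P_Nf_A,Q_{N,1}f'_B\rangle$. Also $E_0f_A=q^{-1}|A|f_{\Z/q\Z}$. As $P_N-E_0$ is normal, \eqref{f:goal} gives
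\[
\big|S(A,B)-q^{-1}|A|\,S(\Z/q\Z,B)\big|\le q/\log q\,.
\]
Since $S$ is symmetric, the same inequality lets us replace $B$ by $\Z/q\Z$ as well. It remains to note that $S(\Z/q\Z,\Z/q\Z)=\varphi(q)$.

\bigskip

The usual trace method bounds the norm of $P_NQ_{N,\ell}$ by $(\Tr W_{N,\ell}^n)^{1/2n}$. The next lemma gains a factor $q^{-1/k^5}$ in front of the trace, at the cost of changing $N$ and $\ell$.

\begin{lemma}\label{l:amp}
Let $\pi$ be a representation of $G_d$, $d\le q$, and let $\ell,n,K,N$ be positive integers with $K,H\le N^{1/3}$. Then there is an integer $L$ coprime to $d$ such that $4\le L^2\le R$ and
\begin{equation}\label{f:amp}
\|(P_N-E_0)Q_{N,\ell}\|\le3N^{-1/2}+8\left(q^{-1/k^5}\,\Tr W_{K,\ell L^2}^n\right)^{1/2n}.
\end{equation}
\end{lemma}

\begin{proof}
For a set $Y$ of integers in $(-d/2,d/2)$ let $E_Y$ be the orthogonal projection onto the sum of the eigenspaces of $\pi(u)$ with eigenvalues $\e(m/d)$, $m\in Y$. Put
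\[
X=\{m~:~0<|m|\le d/\sqrt N\}\,,\qquad Q=Q_{N,\ell}\,,\qquad\sigma=\|E_XQ\|\,.
\]
By \eqref{f:Phi}, the left--hand side of \eqref{f:amp} is at most $\sigma+N^{-1/2}$. Take a unit vector $\xi$ with $\|E_XQ\xi\|=\sigma$.

We first choose $L$. Let $\nu=\lceil k^{-5}\log q\rceil$. There are more than $\log^2q$ primes below $\log^3q$. From them we form $\lceil3\log q\rceil$ pairwise coprime numbers, each a product of $\nu$ distinct primes. Their squares are at most $(\log q)^{6\nu}\le R$. An integer in $[q]$ has at most $\log q$ prime factors. Hence at least $2\log q$ of our numbers are coprime to $d$, and each $m\in X$ is coprime to at least half of these. By averaging, one of them, $L$, satisfies
\[
\|E_YQ\xi\|^2\ge\sigma^2/2\,,\qquad\mbox{where}\quad Y=\{m\in X~:~(m,L)=1\}\,.
\]
We may assume that $\sigma>0$. The unit vector $f=E_YQ\xi/\|E_YQ\xi\|$ has $\|Q^*f\|\ge\langle f,Q\xi\rangle\ge\sigma/2$.

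Now we make $2^\nu$ copies of $f$. For a positive divisor $r$ of $L$ put $g_r=\mathrm{diag}(r^{-1},r)\in G_d$ and $f_r=\pi(g_r)f$. Then
\begin{equation}\label{f:conj}
ug_r=g_ru^{r^2}\,,\qquad v^{\ell L^2}g_r=g_rv^{\ell b}\,,\qquad\mbox{where}\quad b=(L/r)^2\le R\,.
\end{equation}
By the first identity, $f_r$ lies in the range of $E_{r^2Y}$. Note that $KR\le\sqrt N/20$, so $|m|\le d/(20K)$ for all $m\in r^2Y$. The sets $r^2Y$ are pairwise disjoint, because $(m,L)=r$ for $m\in r^2Y$. Thus these ranges are mutually orthogonal. By \eqref{f:Phi}, on each of them $P_K^*$ has an inverse of norm at most $2$. Therefore
\[
f_r=\lambda_rP_K^*\xi_r\,,\qquad0<\lambda_r\le2\,,
\]
where the $2^\nu$ vectors $\xi_r$ are orthonormal.

Considering the cases $\|\theta\|_\Z\le N^{-1/2}$ and $\|\theta\|_\Z>N^{-1/2}$ in \eqref{f:Phi}, we see that
\[
|\Phi_N(\e(\theta))|\le2|\Phi_K(\e(b\theta))|+N^{-1/2}
\]
for all real $\theta$. Expand $f$ in eigenvectors of $\pi(v^\ell)$ and use the second identity in \eqref{f:conj}. With $W=W_{K,\ell L^2}$ this gives, for every $r$,
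\[
\sigma/2\le\|Q^*f\|\le2\|Q_{K,\ell L^2}^*f_r\|+N^{-1/2}\le4\langle W\xi_r,\xi_r\rangle^{1/2}+N^{-1/2}\,.
\]
By Jensen's inequality, $\sum_r\langle W\xi_r,\xi_r\rangle^n\le\sum_r\langle W^n\xi_r,\xi_r\rangle\le\Tr W^n$. Taking the smallest of the $2^\nu\ge q^{1/k^5}$ terms, we obtain \eqref{f:amp}.
\end{proof}

For a prime modulus the trace can be estimated directly.

\begin{lemma}\label{l:prime}
Let $p\le q$ be a prime, $N\ge H^3$ and $\ell\le R^2$. Then in every representation of $G_p$
\[
\|(P_N-E_0)Q_{N,\ell}\|\le\tfrac12\,q^{-1/k^7}\,.
\]
\end{lemma}

\begin{proof}
For $p\le H$ use \eqref{f:small}. Let $p>H$. Every irreducible representation of $G_p$ is contained in the restriction of an irreducible representation of $\GL_2(\F_p)$, so it is enough to consider such restrictions. By the character table \cite[\S5.2]{FH}, their characters satisfy
\begin{equation}\label{f:char}
|\chi(\pm I)|\le p+1\,,\qquad|\chi(g)|\le2\quad\mbox{for }g\ne\pm I\,.
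\end{equation}
Put $K=\lceil p^{1/(k+1)}\rceil\le H$. We claim that
\begin{equation}\label{f:trace_p}
\Tr W_{K,\ell'}^k\le(2k)^k\qquad\mbox{for all integers }\ 4\le\ell'\le R^3\,.
\end{equation}
Given this, Lemma \ref{l:amp} with $n=k$ bounds our norm by $3N^{-1/2}+8\sqrt{2k}\,q^{-1/(2k^6)}$, which is sufficient.

By cyclicity, the trace in \eqref{f:trace_p} equals $\E\chi(w_k)$, where
\[
w_n=u^{h_1}v^{\ell'h_2}\cdots u^{h_{2n-1}}v^{\ell'h_{2n}}\in\SL_2(\Z)\,.
\]
Here the $h_i$ are independent, and each is the difference of two independent uniform elements of $[K]$. Every factor has norm at most $\ell'K$. So the first half of $w_k$ and the inverse of its second half have entries of absolute value at most
\[
(\ell'K)^k\le2^kq^{3/k^3}p^{1-1/(k+1)}<p/2\,.
\]
If $w_k\equiv\pm I\pmod p$, these two matrices are congruent up to sign, hence equal up to sign. Thus $w_k=\pm I$ in $\SL_2(\Z)$.

The matrices $u$ and $v^{\ell'}$ generate a free group of rank two. This is the ping--pong lemma: nonzero powers of $u$ map $\{(x,y):2|x|<|y|\}$ into $\{(x,y):2|x|>|y|\}$, and nonzero powers of $v^{\ell'}$ map the second set into the first. In particular, $w_k\ne-I$.

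Next, for any independent integer variables $h_i$ taking each value with probability at most $1/K$, we have
\begin{equation}\label{f:return}
\Prob(w_n=I)\le(2k)^{n-1}K^{-n-1}\,,\qquad n\in[k]\,.
\end{equation}
For $n=1$ both exponents must vanish. For $n>1$ at least one $h_i$ must vanish, and for a given $i$ this has probability at most $1/K$. Delete this factor and merge its two cyclic neighbours. Up to conjugation, the result is a word of the same type with $n-1$ in place of $n$, and it is independent of $h_i$. So \eqref{f:return} follows by induction.

As $K^{k+1}\ge p$, bounds \eqref{f:char} and \eqref{f:return} give $\E|\chi(w_k)|\le2+2(2k)^{k-1}$. This proves \eqref{f:trace_p}.
\end{proof}

For prime $q$, Lemma \ref{l:prime} implies \eqref{f:goal} and hence Lemma \ref{l:inverse}. We now deduce Theorem \ref{t:main} from Lemmas \ref{l:cf} and \ref{l:inverse}. This step is valid for any $q$.

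Put $M=\lceil1000\log q/\log\log q\rceil$ and $N=H^{27}$, and take $t$ and $A$ from Lemma \ref{l:cf}. Then $|A|\ge q(\log q)^{-0.003}$. Let $Z$ be the set of units $z$ modulo $q$ with $z,z^{-1}\in A+[N]$. A residue has at most $N$ representations as $a+i$, so by Lemma \ref{l:inverse}
\begin{equation}\label{f:Z}
|Z|\ge S(A,A)\ge\varphi(q)(\log q)^{-0.006}-\frac{2q}{\log q}\ge q(\log q)^{-0.007}\,.
\end{equation}

Suppose that $z\in Z$, $0<z<q$, and that $z/q$ has a partial quotient $c_{j+1}>2M$. Take the convergent $p_j/q_j$ and put $x=q_j$, $y=zq_j-qp_j$. Then
\begin{equation}\label{f:bad}
zx\equiv y\pmod q\,,\qquad0<|y|\le\frac q{q_{j+1}}<\frac q{2Mx}\,.
\end{equation}
Property \eqref{f:good} for $z$ shows that $x>t$. Since $z^{-1}y\equiv x$, the same property for $z^{-1}$ shows that $|y|>t$. Hence $t<x<q/t=N^2t$.

For a fixed $x$, the number $y$ in \eqref{f:bad} is a nonzero multiple of $(x,q)$, and each such $y$ comes from $(x,q)$ residues $z$. So at most $q/(Mx)$ residues $z$ correspond to this $x$. The number of $z\in Z$ with a partial quotient above $2M$ is therefore at most
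\[
\sum_{t<x<N^2t}\frac q{Mx}\ll\frac{q\log N}M\ll\frac{q\log\log q}k\ll q(\log q)^{-0.009}\,.
\]
By \eqref{f:Z}, some $z\in Z$ has all partial quotients at most $2M$. $\hfill\Box$

\section{The general case}\label{sec:general}

It remains to prove \eqref{f:goal} for composite $q$. We use induction on the modulus: norm bounds for divisors of $d$ give a trace bound for $d$.

Call an irreducible representation of $G_d$ {\it primitive} if it does not factor through $G_m$ for a proper divisor $m$ of $d$. Every irreducible representation of $G_d$ comes from a primitive representation of some $G_m$, $m\mid d$. Recall that $|G_d|=d^3\prod_{p\mid d}(1-p^{-2})$. The first bound in the next lemma is classical, compare \cite[Lemma 7.1]{BG_pn}.

\begin{lemma}\label{l:dim}
Let $\pi$ be a primitive representation of $G_d$, $(\ell,d)=1$ and $D=\min\{N,d\}$. Then
\[
\dim\pi\ge d/\tau(d)^3\qquad\mbox{and}\qquad\|E_0Q_{N,\ell}\|\le3\tau(d)D^{-1/4}\,.
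\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\pi$ is a tensor product of primitive representations with prime power moduli. So for the first bound it suffices to show that $\dim\pi\ge d/8$ when $d=p^j$. The kernel of $G_{p^j}\to G_{p^{j-1}}$ is generated by the conjugates of $u^{p^{j-1}}$. For $j=1$ this holds because $u$ and $v$ generate $G_p$. For $j>1$ the kernel consists of the matrices $I+p^{j-1}X$ with $X$ traceless modulo $p$, and such $X$ are spanned by the conjugate matrices
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
\]
Hence $\pi(u)$ has an eigenvalue $\zeta$ of order $d$. By the first identity in \eqref{f:conj}, all $\zeta^{r^2}$ with $(r,d)=1$ are eigenvalues too. There are at least $\varphi(d)/4\ge d/8$ of them.

For the second bound let $f$ be a unit vector fixed by $\pi(u)$, and put $\psi(g)=|\langle\pi(g)f,f\rangle|$. By Schur orthogonality, $\sum_g\psi(g)^2=|G_d|/\dim\pi\le\tau(d)^3d^2$. The function $\psi$ is constant on the set $\{u^xv^cu^y:x,y\in\Z/d\Z\}$, which consists of $d^2/(c,d)$ matrices with lower left entry $c$. Therefore
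\[
\sum_{h=1}^d\frac{\psi(v^{\ell h})^2}{(h,d)}\le\tau(d)^3\,.
\]
Since $\sum_{h=1}^D(h,d)\le\tau(d)D$, the Cauchy--Schwarz inequality gives
\[
\|Q_{N,\ell}^*f\|^2\le\frac1{N^2}\sum_{i,j\in[N]}\psi(v^{\ell(i-j)})\le\frac2D\Big(1+2\sum_{h=1}^D\psi(v^{\ell h})\Big)\le\frac{6\tau(d)^2}{\sqrt D}\,.\qedhere
\]
\end{proof}

For given $N,\ell$ let $\rho(d)$ be the maximum of $\|P_NQ_{N,\ell}\|$ over the primitive representations of $G_d$. By Lemma \ref{l:dim}, \eqref{f:small} and the divisor bound, there is an absolute constant $d_0$ such that
\begin{equation}\label{f:base}
\rho(d)\le d^{-1/8}\qquad\mbox{if}\quad d_0\le d\le H\,,\quad N\ge H^3\,,\quad(\ell,d)=1\,.
\end{equation}
Say that $d$ is {\it $n$--good} for the pair $(N,\ell)$ if $\rho(m)\le m^{-1/n}$ for all divisors $m\ge d_0$ of $d$.

Expanding the averages, we can write $W_{N,\ell}^{3n}=\E\,\pi(w)$. Here $w\in\SL_2(\Z)$ is a random matrix whose law depends only on $N$, $\ell$ and $n$.

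\begin{lemma}\label{l:flat}
Suppose that $d'$ is $n$--good for $(N,\ell)$. Then for all $g\in G_{d'}$
\begin{equation}\label{f:flat}
\Prob(w\equiv g\bmod d')\ll1/|G_{d'}|\,.
\end{equation}
If $d'\mid d$, then in every primitive representation of $G_d$
\begin{equation}\label{f:SX}
\Tr W_{N,\ell}^{3n}\ll\tau(d)^3d^2/(d')^3\,.
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion, with $\pi$ running over the irreducible representations of $G_{d'}$,
\[
|G_{d'}|\,\Prob(w\equiv g\bmod d')=\sum_\pi\dim\pi\cdot\Tr\big(\pi(g)^{-1}W_{N,\ell}^{3n}\big)\le\sum_{m\mid d'}m^3\rho(m)^{6n}\,.
\]
The last sum is at most $d_0^4+\sum_mm^{-3}$, which gives \eqref{f:flat}. In the same formula for $G_d$ and $g=I$ all terms are non--negative. Keeping one of them, we get
\[
\dim\pi\cdot\Tr W_{N,\ell}^{3n}\le|G_d|\,\Prob(w\equiv I\bmod d)\le|G_d|\,\Prob(w\equiv I\bmod d')\ll(d/d')^3\,.
\]
Now \eqref{f:SX} follows from Lemma \ref{l:dim}.
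\end{proof}

Bound \eqref{f:SX} gives a saving by itself if $d'$ is well above $d^{2/3}$. A modulus with at most three prime factors may have no such proper divisor, and for these moduli we use Lemma \ref{l:amp} again.

\subsection{The case of at most three prime factors}

\begin{lemma}\label{l:three}
Let $j\in[3]$, $N\ge H^{3^j}$ and $\ell\le R^{3-j}$. Then every $d\le q$ with $(d,\ell)=1$ and $\Omega(d)\le j$ is $k^{7j}$--good for $(N,\ell)$.
\end{lemma}

\begin{proof}
We use induction on $j$. The conditions on $d$ pass to its divisors. So, by \eqref{f:base} and the induction hypothesis, it is enough to show that $\rho(d)\le q^{-1/k^{7j}}$ when $d>H$ and $\Omega(d)=j$. Let $\pi$ be a primitive representation of $G_d$ with character $\chi$. Lemma \ref{l:dim} gives $\|E_0Q_{N,\ell}\|\le24H^{-1/4}$, so we only need
\begin{equation}\label{f:need}
\|(P_N-E_0)Q_{N,\ell}\|\le\tfrac12\,q^{-1/k^{7j}}\,.
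\end{equation}
For $j=1$ this is Lemma \ref{l:prime}.

For $j>1$ put $K=H^{3^{j-1}}$ and $n=k^{7j-7}$, and apply Lemma \ref{l:amp} with $3n$ in place of $n$. The number $\ell'=\ell L^2\le R^{4-j}$ is coprime to $d$. By induction, all proper divisors of $d$ are $n$--good for $(K,\ell')$. Let $w$ be the random matrix corresponding to $K$, $\ell'$ and $n$. We claim that
\begin{equation}\label{f:O1}
\Tr W_{K,\ell'}^{3n}=\E\chi(w)\ll1\,.
\end{equation}
Then the right--hand side of \eqref{f:amp} is $O(q^{-1/(6k^{7j-2})})$, and \eqref{f:need} follows.

\medskip
{\sf Case (i): $\Omega(d)=3$.} Apply \eqref{f:SX} with $d'=d/p\ge d^{2/3}$, where $p$ is the least prime factor of $d$.

\medskip
{\sf Case (ii): $d=p_1p_2$, $p_1\ne p_2$.} Here $\chi=\chi_1\chi_2$, where $\chi_i$ is an irreducible character of $G_{p_i}$. We have $|\chi|\le|\chi_1|^2+|\chi_2|^2$, and $|\chi_i|^2$ has mean one on $G_{p_i}$. So \eqref{f:O1} follows from \eqref{f:flat} with $d'=p_1$ and $d'=p_2$.

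\medskip
{\sf Case (iii): $d=p^2$.} We use a standard argument of Clifford theory. As $d>H$, the prime $p$ is odd. The kernel of $G_{p^2}\to G_p$ is abelian, with characters $I+pX\mapsto\e(\Tr(XY)/p)$ indexed by the traceless matrices $Y$ over $\F_p$. Split the space of $\pi$ into the corresponding eigenspaces $V_Y$. Then $\pi(g)V_Y=V_{gYg^{-1}}$. By irreducibility, the $Y$ that occur form one $G_p$--orbit $\mathcal O$, and the stabilizer of $Y$ in $G_{p^2}$ acts irreducibly on $V_Y$.

By primitivity $Y\ne0$. So the centralizer of $Y$ in $G_p$, which is the group of elements of determinant one in $\F_p[Y]$, is cyclic (of order $p\pm1$ or $2p$). The kernel acts on $V_Y$ by scalars. Hence the stabilizer acts by commuting operators, and $\dim V_Y=1$. It follows that $|\chi(g)|$ is at most the number of fixed points of $g$ on $\mathcal O$. This number depends only on $g$ modulo $p$ and has mean one on $G_p$ by Burnside's lemma. So \eqref{f:O1} follows from \eqref{f:flat} with $d'=p$.
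\end{proof}

\subsection{Completion of the proof}

Fix $N=H^{27}$ and $\ell=1$, and put $n_i=120^ik^{21}$. We show by induction on $i\ge0$ that every $d\le q$ with
\begin{equation}\label{f:range}
d\le H^{(15/14)^i}\qquad\mbox{or}\qquad\Omega(d)\le3
\end{equation}
is $n_i$--good. For $i=0$ this follows from \eqref{f:base} and Lemma \ref{l:three}.

Condition \eqref{f:range} passes to divisors. So, to go from $i$ to $i+1$, it is enough to bound $\rho(d)$ for $d\le q$ with $H<d\le H^{(15/14)^{i+1}}$. Let $d'$ be the least divisor of $d$ with $d'\ge d^{7/10}$. If $\Omega(d')\ge4$ and $p$ is the least prime factor of $d'$, then $(d')^{3/4}\le d'/p<d^{7/10}$, that is, $d'<d^{14/15}$. Thus $d'$ satisfies \eqref{f:range} in any case, and it is $n_i$--good. In a primitive representation of $G_d$ where $\rho(d)$ is attained, \eqref{f:SX} gives
\[
\rho(d)^{6n_i}\le\Tr W_{N,1}^{3n_i}\ll\tau(d)^3d^{-1/10}\,.
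\]
The implied constant is absolute and $d>H$ is large, so $\rho(d)^{6n_i}\le d^{-1/20}$. This means that $\rho(d)\le d^{-1/n_{i+1}}$, and the induction is complete.

Take the least $i$ with $(15/14)^i\ge k$. Then $q$ satisfies \eqref{f:range}. Since $120<(15/14)^{70}$, we have $n_i\le120k^{91}\le k^{92}$.

It suffices to check \eqref{f:goal} for a primitive representation of $G_d$, $d\mid q$. If $d\le H$, use \eqref{f:small}. If $d>H$, then $P_N-E_0=(I-E_0)P_N$ gives
\[
\|(P_N-E_0)Q_{N,1}\|\le\rho(d)\le H^{-1/k^{92}}\le q^{-1/k^{93}}\le\frac1{\log q}\,.
\]
This proves \eqref{f:goal}, and with it Lemma \ref{l:inverse} and Theorem \ref{t:main}, for all sufficiently large $q$. $\hfill\Box$

\end{document}
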